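\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{no}[theorem]{\S}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\g}{\mathfrak g}

\begin{document}
\title[Linear repetitivity and exponential growth]{Linearly repetitive aperiodic order in groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finitely generated linear group of exponential growth carries a binary subshift which is linearly repetitive, uniquely ergodic and strongly aperiodic. With unique ergodicity omitted, the same holds for every finitely generated group of exponential growth and finite Assouad--Nagata dimension, such as a non-elementary hyperbolic group. Consequently, every connected Lie group of exponential growth with a uniform lattice contains a strongly aperiodic linearly repetitive Delone set. For $\SL_2(\RR)$ this answers a question of Beckus, Hartnick and Pogorzelski. In the opposite direction, we construct a finitely generated group of exponential growth on which all linearly repetitive configurations are constant.
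\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Linear repetitivity is the standard notion of perfect order for aperiodic structures \cite{Du,LP}. The first strongly aperiodic linearly repetitive Delone sets in non-abelian Lie groups were found by Beckus, Hartnick and Pogorzelski \cite{BHP}. Their substitutions are built from dilations, which confines the method to nilpotent groups. They raise three problems about the remaining groups:
\begin{itemize}
\item Which locally compact second countable (lcsc) groups contain aperiodic linearly repetitive Delone sets with uniquely ergodic hull?
\item Does $\SL_2(\RR)$ contain a linearly repetitive Delone set of unbounded pattern complexity?
\item What lower bounds hold for complexity and repetitivity over non-abelian groups?
\end{itemize}
We address these problems for groups of exponential growth. Here self-similarity turns out to be unnecessary. Linearly repetitive aperiodic order exists in all finitely generated linear groups of exponential growth, and far beyond. It does not exist in all groups of exponential growth.

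\begin{no}\label{terms}
Let $\Gamma$ be a finitely generated group with word length $|\cdot|$, and put $S_r:=\{\gamma:|\gamma|\le r\}$. For a finite alphabet $\mathcal A$, the group acts on $\mathcal A^\Gamma$ by $(\gamma\omega)(x)=\omega(\gamma^{-1}x)$. A \emph{subshift} is a non-empty closed invariant set $\Omega\subseteq\mathcal A^\Gamma$. Its \emph{complexity} $p_\Omega(r)$ is the number of restrictions $\omega|_{S_r}$ with $\omega\in\Omega$. We call $\Omega$ \emph{linearly repetitive} if there is $C$ such that for all $\omega,\omega'\in\Omega$ and $r\ge1$,
\[
(\gamma^{-1}\omega')|_{S_r}=\omega|_{S_r}\quad\text{for some }\gamma\in S_{Cr}.
\]
Such a subshift is minimal and satisfies $p_\Omega(r)\le|S_{Cr}|$.

A compactly generated lcsc group $G$ is always given a proper left-invariant metric which induces its topology and is quasi-isometric to a word metric. For a connected Lie group, any left-invariant Riemannian metric will do. The \emph{hull} of a Delone set in $G$ is its orbit closure in the Chabauty--Fell topology. The set is \emph{linearly repetitive} if there is $C$ such that for all $\Lambda,\Lambda'$ in the hull and $r\geq 1$, some $g\in B(e,Cr)$ satisfies $g^{-1}\Lambda'\cap B(e,r)=\Lambda\cap B(e,r)$.

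A subshift or hull is \emph{strongly aperiodic} if all its points have trivial stabilizer. It is \emph{uniquely ergodic} if it carries exactly one invariant probability measure.
\end{no}

\subsection{The case of $\SL_2(\RR)$}
The second problem has a positive answer.

\begin{theorem}\label{thm-SL2}
The group $\SL_2(\RR)$ contains a linearly repetitive Delone set whose hull is minimal, uniquely ergodic and strongly aperiodic. In particular, its pattern complexity is unbounded. It can be chosen to be a cut-and-project set whose window has a single boundary point.
\end{theorem}

For this group there is a short proof, based on the spectral gap of congruence quotients. That argument is unavailable for a general linear group, and a group of finite dimension need not have any useful finite quotients. The general construction has to overcome three difficulties:
\begin{enumerate}
\item An exponentially large ball has room for exponentially many patterns. One must first find aperiodic structures with that few patterns, whereas a typical configuration has doubly exponentially many.
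\item We force patterns to recur by inserting copies of them. Each insertion creates new patterns along its boundary, and these must recur as well.
\item Invariant measures need not exist, and there are no F\o lner sets with which to deduce unique ergodicity from repetitivity as in \cite{BHP2}.
\end{enumerate}

\subsection{An axiomatic framework}
A metric space has \emph{finite Assouad--Nagata dimension} if there are $m$ and $c$ with the following property. For each $r\ge1$ the space is covered by $m$ families of sets of diameter at most $cr$, where distinct members of one family are more than $r$ apart. We only use this large-scale version. It passes to subspaces and is a quasi-isometry invariant.

\begin{definition}\label{def-datum}
A \emph{geometric datum} over $\Gamma$ consists of an epimorphism $\pi:\Gamma\to H$ and a left-invariant metric $d$ on $H$ such that, for some $a,b>0$:
\begin{enumerate}[(D1)]
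\item $d(e,\pi(\gamma))\le|\gamma|$ for all $\gamma\in\Gamma$;
\item for $r\ge1$, closed $d$-balls of radius $r$ have at most $e^{ar}$ elements, and $|\pi(S_r)|\ge e^{br}$;
\item $(H,d)$ has finite Assouad--Nagata dimension.
\end{enumerate}
The datum is \emph{faithful} if $\pi$ is injective. It is \emph{residual} if, after increasing $a$, there is for every $r\ge1$ a normal subgroup $\Gamma(r)$ of index at most $e^{ar}$ containing no $\gamma$ with $0<|\gamma|\le r$ and no $\gamma$ with $0<d(e,\pi(\gamma))\le r$.
\end{definition}

The metric $d$ need not be quasi-isometric to a word metric. In the residual case $\Gamma$ itself may have infinite asymptotic dimension, as $\mathbb Z\wr\mathbb Z$ does.

\begin{theorem}\label{thm-axiom}
If $\Gamma$ admits a faithful or a residual geometric datum, then there is a linearly repetitive, strongly aperiodic subshift $\Omega\subseteq\{0,1\}^\Gamma$. In the residual case $\Omega$ can be chosen uniquely ergodic.
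\end{theorem}

\subsection{Existence and non-existence of linearly repetitive subshifts}
Verifying the axioms gives the main result.

\begin{theorem}[Existence]\label{thm-main}
Let $\Gamma$ be a finitely generated group of exponential growth.
\begin{enumerate}[(a)]
\item If $\Gamma$ is linear over some field, then $\{0,1\}^\Gamma$ contains a linearly repetitive, uniquely ergodic, strongly aperiodic subshift.
\item If $\Gamma$ has finite Assouad--Nagata dimension, or more generally is a discrete subgroup of a compactly generated lcsc group of finite Assouad--Nagata dimension, then $\{0,1\}^\Gamma$ contains a linearly repetitive, strongly aperiodic subshift.
\end{enumerate}
\end{theorem}

By the theorems of Tits and Milnor--Wolf, part (a) covers every finitely generated linear group which is not virtually nilpotent. The dimension in (b) is finite for hyperbolic groups \cite{LS}, mapping class groups \cite{Hu} and connected Lie groups \cite{HP}. Some hypothesis besides growth is needed.

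\begin{theorem}[Non-existence]\label{thm-neg}
There is a torsion-free group of exponential growth, with a finite generating set, over which every subshift $\Omega$ without constant configurations satisfies
\[
p_\Omega(r)\ge\exp(2^{r/4})\quad\text{for all large }r.
\]
In particular, every linearly repetitive subshift over this group consists of one constant configuration.
\end{theorem}

The complexity of a subshift is at most doubly exponential over any finitely generated group, so a lower bound of a higher order is impossible.

\subsection{Application to Delone sets}

\begin{corollary}\label{cor-Delone}
Let $G$ be a compactly generated lcsc group of exponential growth with a uniform lattice $\Gamma$. If $G$ is a connected Lie group, or if $\Gamma$ is linear, then $G$ contains a linearly repetitive Delone set with minimal and strongly aperiodic hull. If $\Gamma$ is linear, the hull can also be made uniquely ergodic.
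\end{corollary}

The full conclusion holds for all non-compact connected semisimple linear Lie groups, since these have uniform lattices by Borel's theorem. It also holds for all connected solvable Lie groups of exponential growth which have a lattice, since such lattices are uniform and polycyclic, hence linear. See \cite{Ra} for these facts. We do not treat groups of subexponential growth or groups without uniform lattices, and we make no claim about invariant measures in Theorem~\ref{thm-main}(b).

\subsection{Related work}
Strongly aperiodic subshifts exist over all countably infinite groups, by Gao, Jackson and Seward \cite{GJS}; a probabilistic proof is given in \cite{ABT}. Over one-ended hyperbolic groups they can be of finite type \cite{CGR}. These results do not provide linear bounds on repetitivity. The closest earlier work is \cite{BHP}, which treats positively graded rational nilpotent groups and proves strong aperiodicity in step two.

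Several of our tools are borrowed. Multi-scale constructions with markers are used in \cite{GJS}. Lemma~\ref{lem-colours} is a local version of the finite union theorem for asymptotic dimension \cite{BD}. The coding in Section~\ref{sec-coding} is modelled on Toeplitz extensions of odometers \cite{CP}, whose relation to cut-and-project sets is described in \cite{CDGJ}. The use of the local lemma for small cancellation labellings is due to Osajda \cite{Os}. The idea that an aperiodic subshift carries information about the relations of the group appears in work of Jeandel \cite{Je}.

Section~\ref{sec-frame} produces aperiodic structures with few patterns. Section~\ref{sec-maps} constructs the maps which take the place of a substitution, and Section~\ref{sec-dyn} proves Theorem~\ref{thm-axiom}. Delone sets are treated in Section~\ref{sec-Delone}. The algebraic input is postponed to Section~\ref{sec-data}, and Theorem~\ref{thm-neg} is proved in Section~\ref{sec-neg}.

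\section{The axiomatic framework}\label{sec-frame}

In this section we show that finite dimension alone yields partitions with few patterns at all scales. Fix a geometric datum. We write $B(U,r)$ for the closed $r$-neighbourhood of a point or finite set $U$ in $(H,d)$, and $B(r):=B(e,r)$.

\subsection{Atlases}

\begin{definition}
An \emph{$(m,r,\rho)$-atlas} is a map $(\kappa,p):H\to\{1,\dots,m\}\times H$ such that $d(x,p(x))\le\rho$ and
\[
\kappa(x)=\kappa(x'),\quad d(x,x')\le r\quad\Longrightarrow\quad p(x)=p(x').
\]
We call $\kappa(x)$ the \emph{colour}, $p(x)$ the \emph{anchor} and $(\kappa(x),x^{-1}p(x))$ the \emph{letter} of $x$. The non-empty fibres of the atlas are its \emph{cells}.
\end{definition}

\begin{no}
Cells have diameter at most $2\rho$, and distinct cells of one colour are more than $r$ apart. Distinct points at distance at most $r$ have distinct letters. Identifying an atlas with its configuration of letters, we see that the $(m,r,\rho)$-atlases form a compact $H$-space. An equivariant map between such spaces is \emph{local of radius $t$} if the output letter at $x$ depends only on the input letters on $B(x,t)$.

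By (D3) there are $m,c\ge1$ such that an $(m,r,cr)$-atlas $\nu_r$ exists for each $r\ge1$: shrink the cover to a partition and pick an anchor in each part. We fix these atlases and put $M:=m^2$.
\end{no}

\begin{lemma}[Fewer patterns]\label{lem-patterns}
For $r,\rho\ge1$ there is a local map of radius $2cr$ from $(m,5cr,\rho)$-atlases to $(M,r,cr)$-atlases whose image has at most $(1+|B(3cr+\rho)|^2)^M$ patterns on $B(r/2)$.
\end{lemma}

\begin{proof}
Given $(\kappa,p)$ and $x\in H$, let $U_x$ be the cell containing $x$ of the translated atlas $p(x)\nu_r$. Label it by the pair formed by $\kappa(x)$ and its colour in $p(x)\nu_r$. If $U_x$ and $U_{x'}$ have the same label and are within distance $r$, then $d(x,x')\le5cr$. Hence $p(x)=p(x')$, and they are the same cell of the same atlas.

Number the labels from $1$ to $M$. Assign to $z\in H$ the least label of a set $U_x$ containing $z$, together with the anchor of that cell. This is an $(M,r,cr)$-atlas, and the rule is local of radius $2cr$. For each label, at most one of the cells meets $B(r/2)$. This cell and its anchor are determined by $x$ and $p(x)$, both of which lie in $B(3cr+\rho)$.
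\end{proof}

\begin{lemma}[Fewer colours]\label{lem-colours}
There is $D\ge1$ such that, for $s\ge1$ and $r\ge Ds$, there is a local map of radius $2Ds$ from $(M,r,cr)$-atlases to $(m,s,Ds)$-atlases.
\end{lemma}

\begin{proof}
Put $D_0=0$, $t_j=D_{j-1}+2s$ and $D_j=(2c+2)t_j$ for $1\le j\le M$. Then $D:=D_M/s$ is independent of $s$. Given $(\kappa,p)$, let $\kappa'(x)$ be the colour of $x$ in $p(x)\nu_{t_j}$, where $j=\kappa(x)$.

Fix $i$ and put $E_j=\{\kappa=j,\ \kappa'=i\}$. A \emph{$t$-chain} is a sequence with steps of length at most $t$. Since $t_j\le r$, the map $p$ is constant along a $t_j$-chain in $E_j$. Such a chain therefore stays in one cell of a translate of $\nu_{t_j}$ and has diameter at most $2ct_j$.

We claim that $s$-chains in $E_1\cup\dots\cup E_j$ have diameter at most $D_j$. By induction we may assume that the chain visits $E_j$. Consecutive visits are then at most $D_{j-1}+2s=t_j$ apart, and every point of the chain is within $t_j$ of a visit. This proves the claim.

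Thus the $s$-chain components of $\{\kappa'=i\}$ have diameter at most $Ds\le r$. The input letters on a component are distinct. As its anchor, take the point whose input letter is least in a fixed ordering.
\end{proof}

\subsection{Atlases at all scales}

\begin{proposition}\label{prop-background}
There are $C_1,C_2\ge1$ and $(M,r,C_1r)$-atlases $\alpha_r$, $r\ge1$, such that for every $r\geq 1$ the family $((h\alpha_u)|_{B(r)})_{1\le u\le r}$ takes at most $e^{C_2r}$ values as $h$ ranges over $H$.
\end{proposition}

\begin{proof}
Let $r_k=(50cD)^k$. Compose the map of Lemma~\ref{lem-colours} for $s=5cr_k$ with that of Lemma~\ref{lem-patterns}. This gives a local map $\Psi_k$ of radius $12cDr_k$ from $(M,r_{k+1},cr_{k+1})$-atlases to $(M,r_k,cr_k)$-atlases. By (D2), its image has $e^{O(r_k)}$ patterns on $B(r_k/2)$. Compactness provides atlases $\alpha^{(k)}$ with $\alpha^{(k)}=\Psi_k(\alpha^{(k+1)})$ for all $k\ge0$.

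The restrictions of $h\alpha^{(0)},\dots,h\alpha^{(k)}$ to $B(r_k)$ are determined by that of $h\alpha^{(k+1)}$ to the ball of radius
\[
r_k+12cD(r_0+\dots+r_k)\le r_{k+1}/2.
\]
So there are $e^{O(r_k)}$ possibilities for them. Take $\alpha_r:=\alpha^{(k)}$ for the least $k$ with $r_k\ge r$.
\end{proof}

\section{The refinement maps}\label{sec-maps}

We now construct a space $Y_n$ for each scale and maps $\Phi_n:Y_n\to Y_{n-1}$, such that every image of $\Phi_n$ displays all local patterns of $Y_{n-1}$ near every point. This is our substitute for a primitive substitution. The datum is assumed faithful or residual. If it is both, we treat it as residual.

\subsection{Frames and patchworks}

\begin{no}
Let $L\ge20$ be an integer, which will be taken sufficiently large. The constants $C_i$ and $J$ below depend on neither $L$ nor $n$. For $n\ge0$ put
\[
R_n:=L^n,\qquad s_n:=20C_1R_n.
\]
Let $\Gamma_n:=\bigcap_{k\le n}\Gamma(2R_k)$ in the residual case and $\Gamma_n:=\Gamma$ in the faithful case. Put $Q_n:=\Gamma/\Gamma_n$, so that $|Q_n|\le e^{4aR_n}$, and $N_n:=\Gamma_n\cap\ker\pi$. Let $W_n$ be the orbit closure of the tuple $(\alpha_{4R_0},\dots,\alpha_{4R_n})$. The last entry of an element of $W_n$ is its \emph{top atlas}.

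A \emph{black frame} of level $n$ is an element of $Q_n\times W_n$. A \emph{white frame} is an element of $Q_n$ in the residual case, and of a second copy of $Q_n\times W_n$ in the faithful case. We call black and white the two \emph{shades}. The frames form a compact $\Gamma$-space $F_n$, on which $N_n$ acts trivially. There are obvious equivariant maps which \emph{whiten} a black frame and which \emph{reduce} a frame from level $n$ to level $n-1$.
\end{no}

\begin{definition}
An \emph{$r$-patchwork} of level $n$ is a map $y:H\to F_n$ such that $y(x)=y(x')$ whenever $d(x,x')\le r$ and these two frames have the same shade.
\end{definition}

\begin{no}
The $r$-patchworks form a compact $\Gamma$-space under $(\gamma y)(x)=\gamma\cdot y(\pi(\gamma)^{-1}x)$. Write $y\sim_Ry'$ if for every $x\in B(R)$ the frames $y(x)$ and $y'(x)$ have the same shade and the same $Q_n$-coordinate, and their atlases, if any, agree on $B(R)$. By (D1),
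\begin{equation}\label{eq-shift}
y\sim_Ry'\quad\Longrightarrow\quad\gamma y\sim_{R-|\gamma|}\gamma y'.
\end{equation}
The $\sim_{R_n}$-class of a patchwork of level $n$ is its \emph{germ}. The group $\ker\pi$ preserves $\sim_R$, so it acts on germs.
\end{no}

\begin{no}\label{types}
Let $y$ be a $2R_n$-patchwork of level $n$, and let $q$ be the $Q_n$-coordinate of $y(x)$. The \emph{type} $\theta_y(x)$ consists of the shade of $y(x)$, the element $x^{-1}\pi(q)\in H/\pi(\Gamma_n)$, and the letter at $x$ of the top atlas of $y(x)$, if there is one. There are finitely many types.

\emph{The points of $B(R_n)$ have distinct types.} Indeed, two of them with the same shade carry the same frame. They are then distinguished by the second entry in the residual case and by the third in the faithful case.

Fix a set $T\subseteq Q_n$ of representatives for the fibres of $Q_n\to H/\pi(\Gamma_n)$. There is a \emph{lift} $\lambda_y(x)\in\pi^{-1}(x)$ with $\lambda_y(x)^{-1}q\in T$. It is unique modulo $N_n$, and this ambiguity does not affect its action on frames or patchworks of level at most $n$. We have
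\begin{equation}\label{eq-equiv}
\theta_{\gamma y}(\pi(\gamma)x)=\theta_y(x),\qquad\lambda_{\gamma y}(\pi(\gamma)x)=\gamma\lambda_y(x)\bmod N_n.
\end{equation}
The types and lifts on $B(R)$ depend only on the $\sim_R$-class of $y$.
\end{no}

\subsection{Rounding}
The black set of a patchwork can have any shape. We reduce the number of germs by enlarging it to a union of slightly thickened cells.

\begin{no}
For $V\subseteq H$ let $\partial_tV$ be the set of $x$ for which $B(x,t)$ meets both $V$ and its complement. Fix $n$ and put $t=5s_n/L$. For a finite non-empty $U$ we have
\[
\partial_tB(U,u)\subseteq\{x:u-t<d(x,U)\le u+t\}.
\]
For $u=t,3t,\dots,(4M-1)t$ these $2M$ shells are disjoint, and for large $L$ they lie in $B(U,R_n)$. Hence one of the sets $U^+=B(U,u)$ satisfies
\begin{equation}\label{eq-thin}
U\subseteq U^+\subseteq B(U,R_n),\qquad|\partial_tU^+|\le\frac{|B(U,R_n)|}{2M}.
\end{equation}
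We take the least such $u$, so that $U\mapsto U^+$ commutes with translations.
\end{no}

\begin{construction}
Let $y$ be an $s_n$-patchwork of level $n$. For each black point $x$, let $U_x$ be the cell containing $x$ of the top atlas of $y(x)$. Define the \emph{rounding} of $y$ by
\[
y^\sharp(z):=\begin{cases}y(x)&\text{if $z\in U_x^+$ for some black $x$,}\\ y(z)&\text{otherwise.}\end{cases}
\]
Let $Y_n$ be the set of all these roundings, and $\Gg_n$ the set of their germs.
\end{construction}

\begin{lemma}\label{lem-round}
Rounding is well defined and equivariant. Moreover:
\begin{enumerate}[(a)]
\item $y^\sharp$ is a $2R_n$-patchwork.
\item $y^\sharp|_{B(R_n)}$ depends only on $y|_{B(s_n/2)}$, and $y\sim_Ry'$ implies $y^\sharp\sim_{R-s_n}y'^\sharp$. In particular $Y_n$ is compact.
\item Every point lies in $B(U,R_n)$ for at most $M$ distinct sets $U=U_x$.
\item $|\Gg_n|\le e^{C_3R_n}$.
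\end{enumerate}
\end{lemma}

\begin{proof}
We have $U_x\subseteq B(x,8C_1R_n)$, so $U_x^+\subseteq B(U_x,R_n)\subseteq B(x,9C_1R_n)$. If $B(U_x,R_n)$ and $B(U_{x'},R_n)$ are within distance $2R_n$, then $d(x,x')\le s_n$ and thus $y(x)=y(x')$. This shows that $y^\sharp$ is well defined and proves (a). It also proves (c), because distinct cells of one colour in a top atlas are more than $4R_n$ apart. Equivariance is clear, and (b) follows from the inclusions above.

For (d), note that $y$ takes at most one value of each shade on $B(s_n/2)$. The coordinates in $Q_n$ of these two frames, and their atlases on $B(s_n)$, can be chosen in $e^{O(R_n)}$ ways by Proposition~\ref{prop-background}, with a constant independent of $L$. These data determine the at most $M$ cells of the black top atlas which meet $B(2R_n)$. To know the germ of $y^\sharp$, it remains to say which of them occur as some $U_x$ with $x\in B(s_n/2)$. There are at most $2^M$ choices.
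\end{proof}

\subsection{Inserting all germs}
Fix $n\ge1$ and write $s:=s_{n-1}$. Fix $J\ge10$ with $bJ/2\ge5a+1$, and take $L$ so large that $(J+8)s\le R_n/2$.

For each $\g\in\Gg_{n-1}$ choose an $s$-patchwork $y_\g$ of level $n-1$ whose rounding has germ $\g$. Choose also one frame of each shade, called the \emph{frames of $\g$}, such that $y_\g$ takes no other values on $B(s/2)$.

\begin{construction}[Refinement map]\label{con-Phi}
A \emph{rule} is a map $\xi$ from the types of level $n$ to $\Gg_{n-1}\cup\{*\}$. Given $y\in Y_n$, call $x$ \emph{active} if $\xi(\theta_y(x))\ne*$. Call $x$ a \emph{site} if it is the only active point of $B(x,Js)$. We define $\Phi_n(y)$ in three steps.
\begin{enumerate}
\item Reduce all frames of $y$ to level $n-1$. Whiten the frame at each black point which has no white point within distance $4s$. Call the result $y^1$.
\item For each site $x$ put $\g=\xi(\theta_y(x))$ and $\lambda=\lambda_y(x)$. Let $f$ be the frame of $\g$ whose shade is opposite to that of $y^1(x)$. On $B(x,3s)$ define
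\[
y^2(z):=\begin{cases}(\lambda y_\g)(z)&\text{if }d(x,z)\le s/2,\\ \lambda f&\text{if }s/2<d(x,z)\le2s,\\ y^1(x)&\text{if }2s<d(x,z)\le3s.\end{cases}
\]
Outside these balls put $y^2:=y^1$.
\item Put $\Phi_n(y):=(y^2)^\sharp$.
\end{enumerate}
\end{construction}

The ring carrying $\lambda f$ is what solves the second difficulty of the introduction: the insertion produces an $s$-patchwork again, and so creates no germs outside $\Gg_{n-1}$.

\begin{lemma}\label{lem-Phi}
For every rule, $\Phi_n$ is a continuous equivariant map $Y_n\to Y_{n-1}$, and
\begin{equation}\label{eq-local}
y\sim_Ry'\quad\Longrightarrow\quad\Phi_n(y)\sim_{R-R_n/2}\Phi_n(y')\qquad(R\ge R_n).
\end{equation}
If $x$ is a site of $y$, then $\lambda_y(x)^{-1}\Phi_n(y)$ has germ $\xi(\theta_y(x))$.
\end{lemma}

\begin{proof}
The points whitened in step (1) are more than $4s$ away from the old white points. Hence $y^1$ is a $4s$-patchwork.

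We check that $y^2$ is an $s$-patchwork. Take two points of the same shade within distance $s$, one of them in $B(x,3s)$ for a site $x$. Both lie in $B(x,4s)$, which no other site affects. Suppose that their shade is that of $f$. This shade is absent from $B(x,3s)\setminus B(x,2s)$, so both points lie in $B(x,2s)$ and carry $\lambda f$. Otherwise their shade is absent from $B(x,2s)\setminus B(x,s/2)$. Then either both lie in $B(x,s/2)$ and carry the same frame, or both lie outside $B(x,2s)$ and carry $y^1(x)$.

Thus $\Phi_n(y)\in Y_{n-1}$. Equivariance follows from \eqref{eq-equiv}. The three steps use information within distances $4s$, $(J+3)s$ and $s$ respectively. This gives \eqref{eq-local} and hence continuity. The last assertion follows from Lemma~\ref{lem-round}(b).
\end{proof}

\begin{proposition}[Existence of primitive rules]\label{prop-rule}
If $L$ is large enough, then for every $n\ge1$ there is a rule with the following property. For all $y\in Y_n$ and $\g\in\Gg_{n-1}$, there is $\gamma\in S_{R_n/2}$ such that $\gamma^{-1}\Phi_n(y)$ has germ $\g$.
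\end{proposition}

\begin{proof}
Put $\eta=e^{-aJs}$. Choose the values of $\xi$ independently, equal to $*$ with probability $1-\eta$ and uniform in $\Gg_{n-1}$ otherwise. By (D2) there are $\gamma_1,\dots,\gamma_I\in S_{R_n/2}$, with
\[
I\ge\exp(bR_n/2-2aJs),
\]
such that the points $x_i=\pi(\gamma_i)$ are more than $2Js$ apart. The balls $B(x_i,Js)$ are disjoint subsets of $B(R_n)$.

Fix $y$ and $\g$. Note that $\lambda_y(x_i)^{-1}\gamma_i\in\ker\pi$. Let $E_i$ be the event that $x_i$ is a site and
\[
\xi(\theta_y(x_i))=\lambda_y(x_i)^{-1}\gamma_i\cdot\g.
\]
On $E_i$ the patchwork $\gamma_i^{-1}\Phi_n(y)$ has germ $\g$, by Lemma~\ref{lem-Phi}. Since the types on $B(R_n)$ are distinct, the $E_i$ are independent. Each has probability at least
\[
\eta(1-\eta)^{1/\eta-1}|\Gg_{n-1}|^{-1}\ge\exp(-aJs-1-C_3R_{n-1}).
\]
For large $L$, the probability that no $E_i$ occurs is therefore at most $\exp(-e^{bR_n/4})$.

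The events $E_i$ depend only on $\g$ and the germ of $y$. There are at most $e^{2C_3R_n}$ such pairs. Since $R_n\ge L$, we have $e^{2C_3R_n}\exp(-e^{bR_n/4})<1$ for all $n\ge1$ once $L$ is large.
\end{proof}

\section{Patchwork dynamical systems}\label{sec-dyn}

Fix $L$ and rules as in Proposition~\ref{prop-rule}. We study the inverse limit of the refinement maps and then encode it by two symbols.

\subsection{Repetitive towers}

\begin{definition}
Let $R_n=L^n$ for an integer $L\ge20$. A \emph{repetitive tower} is a non-empty compact metrizable $\Gamma$-space $Z$ with locally constant maps $\tau_n$, $n\ge0$, which together separate points and satisfy:
\begin{enumerate}[(T1)]
\item $\tau_n(\gamma z)\ne\tau_n(z)$ for $0<|\gamma|\le R_n$;
\item $\tau_{n+1}(z)$ determines $\tau_n(\gamma z)$ for each $\gamma\in S_{R_n}$;
\item for all $z,z'\in Z$ there is $\gamma\in S_{R_{n+1}}$ with $\tau_n(\gamma z)=\tau_n(z')$.
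\end{enumerate}
\end{definition}

\begin{proposition}\label{prop-tower}
Let $Z$ be the space of sequences $z=(y_n)\in\prod_nY_n$ with $y_{n-1}=\Phi_n(y_n)$ for all $n\geq 1$, and let $\tau_n(z)$ be the germ of $y_n$. Then $Z$ is a repetitive tower.
\end{proposition}

\begin{proof}
The space $Z$ is non-empty by compactness. Iterating \eqref{eq-local} shows that $\tau_n(z)$ determines the $\sim_{R_n/4}$-class of $y_k$ for all $k\le n$. So the $\tau_n$ separate points. Property (T2) follows from \eqref{eq-local} and \eqref{eq-shift}, and (T3) from Proposition~\ref{prop-rule}.

For (T1), suppose that $|\gamma|\le R_n$ and that $\gamma y_n$ and $y_n$ have the same germ. Then $y_n(\pi(\gamma)^{-1})$ has the shade of $f:=y_n(e)$, so it equals $f$. Thus $(\gamma y_n)(e)=\gamma f$. In the residual case, comparing $Q_n$-coordinates gives $\gamma\in\Gamma_n$. In the faithful case, the top atlas of $f$ has the same letter at $e$ and at $\pi(\gamma)^{-1}$. In both cases $\gamma=e$.
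\end{proof}

\subsection{Unique ergodicity}

\begin{proposition}\label{prop-ue}
In the residual case, the tower of Proposition~\ref{prop-tower} is uniquely ergodic.
\end{proposition}

\begin{proof}
The constant white patchworks form a finite orbit in $Y_n$. So each $Y_n$ has an invariant probability measure. By compactness there is a sequence of such measures compatible with the $\Phi_n$, and hence an invariant probability measure on $Z$.

Let $\mu$ be any such measure, and let $P_n\subseteq H$ be the black set of $y_n$. For $n\ge1$ and $s=s_{n-1}$, let $E_n$ be the event that $e\in\partial_{5s}P_n$ or that $y_n$ has a site in $B(5s)$. Construction~\ref{con-Phi} and Lemma~\ref{lem-round}(b) show:
\begin{itemize}
\item[$(*)$] Outside $E_n$, the patchwork $y_{n-1}$ is constant and white on $B(R_{n-1})$. Its value there is the reduction of the $Q_n$-coordinate of $y_n(e)$.
\end{itemize}

We estimate $\mu(E_n)$. The ball $B(Js/2)$ has at least $e^{bJs/2}$ points and contains at most one site. By invariance, $B(5s)$ contains a site with probability at most $e^{5as-bJs/2}\le e^{-s}$.

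Let $\mathcal U$ be the family of sets $U_x$ used in the rounding step of $\Phi_{n+1}(y_{n+1})$. It is an $H$-invariant random family, and $P_n=\bigcup_{U\in\mathcal U}U^+$. For each $U\in\mathcal U$, send mass $1/|B(U,R_n)|$ from every point of $\partial_{5s}U^+$ to every point of $B(U,R_n)$. By invariance, the expected mass sent from $e$ to $h$ equals that sent from $h^{-1}$ to $e$. Summing over $h$, and using \eqref{eq-thin}, Lemma~\ref{lem-round}(c) and $(*)$, we obtain
\begin{align*}
\mu(e\in\partial_{5s}P_n)&\le\mathbb E\,\#\{U:e\in\partial_{5s}U^+\}
\le\tfrac1{2M}\,\mathbb E\,\#\{U:e\in B(U,R_n)\}\\
&\le\tfrac12\,\mu(P_n\cap B(R_n)\ne\emptyset)\le\tfrac12\,\mu(E_{n+1}).
\end{align*}
Thus $\mu(E_n)\le e^{-s_{n-1}}+\frac12\mu(E_{n+1})$. Iteration gives $\mu(E_n)\le2e^{-s_{n-1}}$.

By the Borel--Cantelli lemma, the set $Z'$ of points lying in only finitely many $E_n$ has full measure. Let $Q=\varprojlim Q_n$. By $(*)$, each $z\in Z'$ determines $q(z)\in Q$ such that, for all large $n$, the patchwork $y_n$ is white on $B(R_n)$ and equal there to the image of $q(z)$ in $Q_n$. The Borel map $q:Z'\to Q$ is injective, since $q(z)$ determines $\tau_n(z)$ for all large $n$. It satisfies $q(\gamma z)=\gamma q(z)$ whenever both sides are defined. Hence $q_*\mu$ is the Haar measure of $Q$. Since $Z'$ and $q$ do not depend on $\mu$, this determines $\mu$.
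\end{proof}

\subsection{From towers to subshifts}\label{sec-coding}

\begin{proposition}\label{prop-coding}
Let $Z$ be any repetitive tower over a group $\Gamma$ of exponential growth. Then there is a linearly repetitive, strongly aperiodic subshift $\Omega\subseteq\{0,1\}^\Gamma$ with a factor map onto $Z$ which induces a bijection between the sets of invariant probability measures.
\end{proposition}

\begin{proof}
Choose $a,b>0$ with $e^{br}\le|S_r|\le e^{ar}$ for $r\ge1$. By (T3), the map $\tau_n$ takes at most $e^{aR_{n+1}}$ values. Fix $z_0\in Z$ and put
\[
V_n:=\{z:\tau_n(z)=\tau_n(z_0)\},\qquad A_n:=V_n\setminus V_{n+2}.
\]
The clopen sets $V_n$ decrease to $\{z_0\}$.

\emph{Step 1: Visits to $A_n$.} Let $z,z'\in Z$. Every word ball of radius $10R_{n+1}$ contains an element $\gamma$ with
\begin{equation}\label{eq-visit}
\gamma^{-1}z\in A_n,\qquad\gamma^{-1}z'\notin V_{n+2}.
\end{equation}
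Indeed, it contains three disjoint balls of radius $R_{n+1}$, and hence three elements with $\gamma^{-1}z\in V_n$ by (T3). By (T1), at most one of them has $\gamma^{-1}z\in V_{n+2}$, and at most one has $\gamma^{-1}z'\in V_{n+2}$.

For $j\ge2$, the ball $S_{R_{n+j}}$ contains at least $\exp(bR_{n+j}/2-20aR_{n+1})$ disjoint balls of radius $10R_{n+1}$. Fix an even $j\geq 2$ such that this number is at least $I_n:=e^{R_n}$ for all $n$.

\emph{Step 2: The coding function.} For a large even $n_0$ we define $\chi:Z\setminus\{z_0\}\to\{0,1\}$. Put $\chi=0$ outside $V_{n_0}$. Successively for even $n\ge n_0$, we choose $\chi|_{A_n}$ as a function of $\tau_{n+j+1}$ such that:
\begin{enumerate}[(i)]
\item $\chi$ takes both values on $A_n$;
\item if $\tau_n(z)\ne\tau_n(z')$, then some $\gamma$ satisfies \eqref{eq-visit} and $\chi(\gamma^{-1}z)\ne\chi(\gamma^{-1}z')$.
\end{enumerate}
To do so, assign independent fair bits to the values of $\tau_{n+j+1}$ on $A_n$. For $z,z'$ as in (ii), consider the equations $\chi(\gamma^{-1}z)=\chi(\gamma^{-1}z')$, where $\gamma\in S_{R_{n+j}}$ satisfies \eqref{eq-visit}. There are at least $I_n$ of them. Each left side is a random bit. The right side is a previously chosen value or, by (T2), a different random bit. By (T1), each bit occurs at most once on each side. So we can select a third of the equations which involve pairwise disjoint sets of bits. The system therefore holds with probability at most $2^{-I_n/3}$.

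The system depends only on $\tau_{n+j+2}(z)$ and $\tau_{n+j+2}(z')$. Hence (i) or (ii) fails with probability at most
\[
2^{1-I_n}+e^{2aR_{n+j+3}}2^{-I_n/3},
\]
which is less than $1$ if $n_0$ is large.

\emph{Step 3: The subshift.} Let
\[
\widetilde Z:=\{(z,\omega)\in Z\times\{0,1\}^\Gamma:\ \omega(\gamma)=\chi(\gamma^{-1}z)\text{ whenever }\gamma^{-1}z\ne z_0\}.
\]
This set is invariant. It is closed because $\chi$ is locally constant. By (ii), its projection onto a subshift $\Omega\subseteq\{0,1\}^\Gamma$ is injective. We thus obtain a factor map $\Omega\to Z$. The action on $Z$ is free by (T1), so $\Omega$ is strongly aperiodic. The factor map is one-to-one except over the orbit of $z_0$. This orbit is countably infinite, hence null for every invariant probability measure. The assertion on measures follows.

\emph{Step 4: Linear repetitivity.} Let $(z,\omega)\in\widetilde Z$ and $r\ge1$. Let $n\ge n_0$ be the least even integer with $R_n\ge2r$, and put $k=n+j$. We claim that some $z_1\in Z$ satisfies
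\begin{equation}\label{eq-shallow}
\gamma^{-1}z_1\notin V_{k+2}\quad\text{and}\quad\chi(\gamma^{-1}z_1)=\omega(\gamma)\qquad\text{for all }\gamma\in S_r.
\end{equation}
We can take $z_1=z$ unless $g^{-1}z\in V_{k+2}$ for some $g\in S_r$. In that case use (i) to choose $z_1$ with $g^{-1}z_1\in A_k$ and $\chi(g^{-1}z_1)=\omega(g)$. For $\gamma\in S_r\setminus\{g\}$, the points $\gamma^{-1}z$ and $\gamma^{-1}z_1$ lie outside $V_n$ by (T1). They have the same value of $\tau_{k-1}$ by (T2). Outside $V_n$ the function $\chi$ depends only on $\tau_{k-1}$, which proves the claim.

Condition \eqref{eq-shallow} depends only on $\tau_{k+j+2}(z_1)$. By (T3), every $\omega'\in\Omega$ therefore satisfies $(\gamma^{-1}\omega')|_{S_r}=\omega|_{S_r}$ for some $\gamma$ with $|\gamma|\le R_{n+2j+3}=O(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-axiom}]
Combine Propositions~\ref{prop-tower}, \ref{prop-ue} and~\ref{prop-coding}.
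\end{proof}

\section{Applications to Delone dynamical systems}\label{sec-Delone}

We pass to Delone sets by suspension, as in \cite[Section 7]{BHP}.

\begin{lemma}\label{lem-induce}
Let $\Gamma$ be an infinite uniform lattice in a compactly generated lcsc group $G$. Let $\Omega\subseteq\{0,1\}^\Gamma$ be linearly repetitive and strongly aperiodic. For $\omega\in\Omega$, the set $\Lambda_\omega:=\omega^{-1}(1)$ is a linearly repetitive Delone set in $G$ with minimal and strongly aperiodic hull. If $\Omega$ is uniquely ergodic, so is the hull.
\end{lemma}

\begin{proof}
The symbol $1$ occurs in $\Omega$, so $\Lambda_\omega$ is relatively dense in $\Gamma$ and hence Delone in $G$. The map $[g,\omega]\mapsto g\Lambda_\omega$ is continuous on the compact minimal $G$-space $G\times_\Gamma\Omega$. It is injective, because $g\Lambda_\omega$ determines the coset $g\Gamma$. So it identifies this space with the hull. The stabilizer of $[g,\omega]$ is $g\operatorname{Stab}_\Gamma(\omega)g^{-1}$, and the $G$-invariant probability measures on $G\times_\Gamma\Omega$ correspond to the $\Gamma$-invariant ones on $\Omega$.

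Write two points of the hull as $\Lambda=g\Lambda_\omega$ and $\Lambda'=g'\Lambda_{\omega'}$, with $g,g'$ in a fixed compact set. The inclusion $\Gamma\to G$ is a quasi-isometry. So for $r\ge1$ there is $\gamma$ of length $O(r)$ such that $\gamma^{-1}\omega'$ and $\omega$ agree on $\Gamma\cap g^{-1}B(e,r)$. Then $(g'\gamma g^{-1})^{-1}\Lambda'$ agrees with $\Lambda$ on $B(e,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-SL2}]
Let $\Oo$ be a maximal order in an indefinite quaternion division algebra over $\QQ$. Its norm one group $\Gamma$ is a uniform lattice in $\SL_2(\RR)$. Fix an unramified prime $p$, and let $\Delta_t:=\Gamma\cap(1+p^t\Oo)$.

The order $\Oo$ is discrete in $M_2(\RR)$, and matrix norms grow at most exponentially in the word length. So the non-trivial elements of $\Delta_t$ have length at least $t/C$ for a constant $C$. By Selberg's theorem and the Jacquet--Langlands correspondence, the Cayley graphs of $\Gamma/\Delta_t$ are expanders \cite{Lu}. Since they have $e^{O(t)}$ vertices, their diameters are at most $Ct$ after increasing $C$.

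Let $Z=\varprojlim\Gamma/\Delta_t$. Choose integers $k>C$ and $L\ge\max(20,Ck)$, and let $\tau_n$ be reduction modulo $\Delta_{kL^n}$. This is a repetitive tower whose only invariant probability measure is Haar measure. Now apply Proposition~\ref{prop-coding} and Lemma~\ref{lem-induce}. The complexity is unbounded because the subshift is infinite.

For $z\notin\Gamma z_0$ the resulting Delone set is $\{\gamma:\chi(\gamma^{-1}z)=1\}$. It is the cut-and-project set of the diagonal lattice $\Gamma<\SL_2(\RR)\times Z$ with window $z(\chi^{-1}(1)\cup\{z_0\})^{-1}$. The boundary of this window is $\{zz_0^{-1}\}$.
\end{proof}

\section{Existence of geometric data}\label{sec-data}

We now verify the axioms. For linear groups, the quotient $H$ is obtained by specialization to a global field.

\begin{no}\label{facts}
We use the following results.
\begin{enumerate}[(i)]
\item A finitely generated linear group which is not virtually solvable has a finite index subgroup with a representation over a global field whose image is Zariski dense in a simple algebraic group \cite[Lemma 3.1]{BG}.
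\item A finitely generated solvable group which is not virtually nilpotent has a finite index subgroup which maps onto a group of affine maps $x\mapsto ux+v$ of a field, this image not being virtually nilpotent. This rests on work of Groves; see \cite[Theorem 1.6 and Sections 4--5]{Br}.
\item In a finitely generated linear group, the ball $S_r$ injects into a finite quotient of order $e^{O(r)}$ \cite{BC}.
\item Finite products of Euclidean buildings and symmetric spaces of non-compact type have finite Assouad--Nagata dimension \cite[Sections 2--3]{LS}.
\end{enumerate}
\end{no}

\begin{lemma}\label{lem-special}
A finitely generated linear group of exponential growth has a finite index subgroup which maps onto a subgroup of $\SL_k(\KK)$ of exponential growth, for some $k$ and some global field $\KK$.
\end{lemma}

\begin{proof}
Since $\mathrm{GL}_k$ embeds in $\SL_{k+1}$, we may ignore determinants. If the group is not virtually solvable, use \S\ref{facts}(i) and the Tits alternative.

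Otherwise, consider the affine group given by \S\ref{facts}(ii). It contains a translation by some $v\ne0$ and a map whose multiplier $u$ is not a root of unity. Let $R$ be the finitely generated ring generated by its coefficients and $1/v$. We find a homomorphism from $R$ to a global field under which $u$ does not become a root of unity.

In characteristic $p$, the element $u$ is transcendental, and we apply the Nullstellensatz to the $\mathbb F_p(u)$-algebra generated by $R$. In characteristic zero with $u$ algebraic, any homomorphism $R\to\overline\QQ$ will do. In characteristic zero with $u$ transcendental, all but finitely many homomorphisms $\QQ[u]\to\overline\QQ$ extend to $R\otimes\QQ$, so we can send $u$ to an integer larger than $1$.

The specialized group contains infinitely many translations and a multiplier of infinite order. Each finite index subgroup thus contains a non-trivial translation and a map with multiplier different from $1$, and so is not nilpotent. By the Milnor--Wolf theorem, the specialized group has exponential growth.
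\end{proof}

\begin{proposition}\label{prop-linear}
Every finitely generated linear group of exponential growth has a finite index subgroup which admits a residual geometric datum.
\end{proposition}

\begin{proof}
Let $\pi:\Gamma\to H<\SL_k(\KK)$ be the epimorphism from the finite index subgroup given by Lemma~\ref{lem-special}. Then $H<\SL_k(\Oo_\Sigma)$, where $\Oo_\Sigma$ is the ring of $\Sigma$-integers for a finite non-empty set $\Sigma$ of places containing the archimedean ones. Hence $H$ is discrete in $\prod_{v\in\Sigma}\SL_k(\KK_v)$. This product acts properly and cocompactly on a product $X$ of symmetric spaces and buildings. Fix $o\in X$ and put
\[
d(g,h):=\varepsilon\,(1+d_X(go,ho))\qquad(g\ne h).
\]
For small $\varepsilon>0$ we have (D1). In a compactly generated group, the Haar measure of word balls grows at most exponentially. Together with the discreteness and exponential growth of $H$, this gives (D2). Property (D3) follows from \S\ref{facts}(iv).

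Fix a non-zero prime ideal $\mathfrak p$ of $\Oo_\Sigma$. The congruence subgroup of $H$ of level $\mathfrak p^t$ has index $e^{O(t)}$. Let $g\ne e$ belong to it, and let $x$ be a non-zero entry of $g-1$. The product formula gives
\[
t\log2\le\sum_{v\in\Sigma}\log|x|_v\le C\,d(e,g)
\]
for a constant $C$. So for a suitable $t=O(r)$ this subgroup meets $B(r)$ trivially. Intersect its preimage in $\Gamma$ with the kernel provided by \S\ref{facts}(iii) to obtain $\Gamma(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} and Corollary~\ref{cor-Delone}]
For (a), Proposition~\ref{prop-linear} and Theorem~\ref{thm-axiom} give the required subshift over a finite index subgroup. Apply Lemma~\ref{lem-induce} with the whole discrete group in the role of $G$. The hull is then a subshift of $\{0,1\}^\Gamma$.

For (b), take $\pi=\mathrm{id}$ and let $d$ be a small multiple of the restriction of a word metric of the ambient group. As in the preceding proof, this is a geometric datum. It is faithful, so Theorem~\ref{thm-axiom} applies.

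In the corollary, $\Gamma$ is finitely generated of exponential growth. Connected Lie groups have finite Assouad--Nagata dimension \cite{HP}. The corollary therefore follows from Theorem~\ref{thm-main} and Lemma~\ref{lem-induce}.
\end{proof}

\section{A group without linearly repetitive order}\label{sec-neg}

This section proves Theorem~\ref{thm-neg}. A subshift with few patterns and no fixed point constrains the labelled graphs which can map to the Cayley graph. There are only countably many such constraints, and we violate them one at a time.

\subsection{Labelled graphs}

\begin{no}\label{sc}
Let $F$ be a free group, and let $\Sigma$ consist of a basis and its inverses. Put $q=|\Sigma|$. A \emph{labelling} of a graph assigns elements of $\Sigma$ to directed edges, with opposite edges receiving inverse labels. It is \emph{reduced} if non-backtracking paths read reduced words. A \emph{piece} is a word read along two distinct paths. The group defined by the graph is the quotient of $F$ by the words read along closed paths.

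Suppose that the labelling is reduced and that every piece on a simple cycle is shorter than one sixth of that cycle. Then this group is torsion-free, and every component of the graph maps injectively to its Cayley graph \cite{Gr}.

From now on paths are non-backtracking. By \cite{ES} there is an absolute constant $K\ge2$ such that, for every $\ell\ge1$, some finite connected $3$-regular graph has girth at least $7\ell$ and at most $K^\ell$ paths of length $\ell$. We take $q$ so large that
\begin{equation}\label{eq-q}
\frac{16}q+\sum_{\ell\ge1}\ell\Big(\frac{4K}q\Big)^\ell+\frac{4K^2}{q^{1/3}}\le\frac1{100}.
\end{equation}
\end{no}

\begin{construction}\label{con-zero}
For each triple $(s,a,b)$ of basis elements with $a\ne b$, take a cycle labelled
\[
s\,ab^{n_1}ab^{n_2}\cdots ab^{n_{100}}.
\]
Here all exponents, over all cycles, are distinct odd integers in $[N,2N]$. Let $\Theta_0$ be the disjoint union of these cycles, and put $\ell_0=5N$. For large $N$, every path of length $\ell_0$ contains a maximal run of at least $N$ equal letters together with its two neighbours. The length of this run determines its position. So $\Theta_0$ has no piece of length $\ell_0$. Its girth is at least $7\ell_0$, and for large $N$ it has at most $K^{\ell_0}$ paths of length $\ell_0$.
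\end{construction}

\begin{lemma}\label{lem-spread}
Let $\Gamma$ be a quotient of $F$ satisfying the relations of $\Theta_0$. If $\omega\in\mathcal A^\Gamma$ is not constant, then every fibre of the map $s\mapsto s^{-1}\omega$ on $\Sigma$ has at most $3q/4$ elements.
\end{lemma}

\begin{proof}
A larger fibre contains $a^{\pm1}$ and $b^{\pm1}$ for two distinct basis elements $a,b$. Then $aa$, $ab$, $ba$ and $bb$ fix $\omega$. So do all positive words of even length in $a,b$. By the relations of $\Theta_0$, every generator fixes $\omega$.
\end{proof}

\begin{definition}
Let $t\ge1$. For a map $P$ from the ball of radius $3t+1$ in $F$ to $\mathbb N$, and for $|u|\le2t+1$, define $P^u(w):=P(uw)$ on the ball of radius $t$. A \emph{$t$-test} is a set $\Pp$ of at most $\exp(2^t/100)$ such maps with the following property: for $P\in\Pp$ and $|u|\le2t$, every fibre of $s\mapsto P^{us}$ on $\Sigma$ has at most $3q/4$ elements.

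A labelled graph \emph{fits} $\Pp$ if one can assign $P_v\in\Pp$ to its vertices so that $P_v^u=P_{v'}^e$ whenever a path of length at most $2t+1$ from $v$ to $v'$ reads $u$.
\end{definition}

\begin{lemma}\label{lem-fit}
Let $\Pp$ be a $t$-test, and consider a $3$-regular graph with vertex set $V$ and girth greater than $2t$. A uniformly random labelling fits $\Pp$ with probability at most $e^{-|V|/10}$.
\end{lemma}

\begin{proof}
Choose a maximal set of vertices, called roots, at mutual distances greater than $2t$. Their $t$-balls are disjoint, so there are at most $2^{-t}|V|$ roots. Choose a spanning forest which joins each vertex to a root by a path of length at most $2t$. At least $|V|/2$ edges lie outside the forest. Condition on the labels of the forest.

There are at most $e^{|V|/100}$ choices of the maps $P_o$ at the roots. Fix one. Let an edge outside the forest lead from $v$ to $v'$. Let $u,u'$ be the words read along the forest from the respective roots $o,o'$ to $v,v'$. The label $s$ of this edge must satisfy $P_o^{us}=P_{o'}^{u'}$. This has probability at most $3/4$, independently for different edges. The total probability is thus at most $e^{|V|/100}(3/4)^{|V|/2}\le e^{-|V|/10}$.
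\end{proof}

\subsection{Construction of the group}
There are countably many tests. Enumerate them as $\Pp_1,\Pp_2,\dots$, where $\Pp_n$ is a $t_n$-test.

\begin{proposition}\label{prop-graphs}
There are finite connected labelled $3$-regular graphs $\Theta_n$, $n\ge1$, with girths tending to infinity, such that $\Theta_n$ does not fit $\Pp_n$ and $\bigsqcup_{n\ge0}\Theta_n$ satisfies the small cancellation condition of \S\ref{sc}.
\end{proposition}

\begin{proof}
Suppose that $\Theta_0,\dots,\Theta_{n-1}$ are labelled. Choose $\ell_n>\max(\ell_{n-1},t_n)$, and let $\Theta_n$ be a graph as in \S\ref{sc} for $\ell=\ell_n$, with vertex set $V$. Label it uniformly at random, and consider the following bad events.
\begin{enumerate}[(a)]
\item Two given adjacent edges read a non-reduced word. This has probability $1/q$.
\item For some fixed $i<n$, a given path of length $\ell_i$ reads a word which is read along a path of $\Theta_i$. This has probability at most $(K/q)^{\ell_i}$.
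\item Two given paths of length $\ell_n$, which never use the same directed edge at the same time, read the same word. This has probability at most $q^{-\ell_n/3}$.
\end{enumerate}
For the last bound, note that the event is empty if the paths use opposite edges at the same time. Otherwise it consists of $\ell_n$ equations between labels of distinct edges. Each edge occurs in at most two of them, so a third of the equations involve disjoint pairs of edges.

For a bad event $A$ involving $|A|$ edges put $x_A=2^{|A|}\mathbb P(A)$. An edge lies in four adjacent pairs and on at most $\ell2^\ell$ paths of length $\ell$. There are at most $K^{2\ell_n}$ events of kind (c). By \eqref{eq-q}, the sum of the $x_A$ over the events involving a given edge is at most $1/100$. Consequently
\[
\mathbb P(A)\le x_A(0.99)^{|A|}\le x_A\prod_B(1-x_B),
\]
where $B$ runs over the bad events sharing an edge with $A$. By the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, the probability that no bad event occurs is at least
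\[
\prod_A(1-x_A)\ge(0.99)^{3|V|/2}\ge e^{-|V|/50}.
\]
By Lemma~\ref{lem-fit}, some labelling avoids all bad events and does not fit $\Pp_n$. We choose it.

The resulting labellings are reduced. Thus two paths which read the same word and share a directed edge at the same time coincide. Now (b), (c) and Construction~\ref{con-zero} show that no path of length $\ell_n$ in $\Theta_n$ reads a piece of the union. The girth of $\Theta_n$ is at least $7\ell_n$, so the condition holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-neg}]
Let $\Gamma$ be the group defined by $\bigsqcup_{n\ge0}\Theta_n$, with generating set $\Sigma$. By \S\ref{sc} it is torsion-free, and its Cayley graph contains $3$-regular graphs of arbitrarily large girth. So it has exponential growth.

Let $\Omega\subseteq\mathcal A^\Gamma$ be a subshift without constant configurations, where $\mathcal A\subseteq\mathbb N$. By Lemma~\ref{lem-spread} and compactness, there is $t_0$ such that for $t\ge t_0$ and $\omega\in\Omega$, every fibre of $s\mapsto(s^{-1}\omega)|_{S_t}$ has at most $3q/4$ elements.

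Suppose that $p_\Omega(3t+1)\le\exp(2^t/100)$ for some $t\ge t_0$. Then the patterns of $\Omega$ on $S_{3t+1}$, pulled back to $F$, form a test $\Pp_n$. Choose $\omega\in\Omega$ and a label-preserving map $\varphi$ from $\Theta_n$ to the Cayley graph. The maps $P_v(w):=\omega(\varphi(v)w)$ show that $\Theta_n$ fits $\Pp_n$, a contradiction.

Hence $p_\Omega(3t+1)>\exp(2^t/100)$ for all $t\ge t_0$, which gives the stated bound. A linearly repetitive subshift has at most exponential complexity, so it contains a constant configuration. Being minimal, it contains nothing else.
\end{proof}

\end{document}
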